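# Exact Quantum Brachistochrone and Optimal Entanglement Generation in the XXZ Heisenberg Spin Model under Intrinsic Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Under intrinsic decoherence, the Hamiltonian that drives a quantum system also generates its noise, so speed is paid for in coherence. In this work, we determine this trade-off exactly. For Milburn's equation, in both its full and its second-order form, we find the largest state-transfer fidelity that any time-dependent Hamiltonian of bounded spectral width can reach in a given time. The result holds in every finite dimension and gives the minimal time and an optimal Hamiltonian. For two spins, it shows that the free XXZ evolution is time-optimal only up to a sharp threshold. For the full equation, we then obtain the largest singlet fraction when only the interaction is bounded and the local fields are arbitrary. Moreover, we find the sharp asymptotic time needed to reach a concurrence close to one, and show that breaking the conservation of magnetization halves it. Finally, we derive the minimal time needed to accumulate a prescribed geometric phase.

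## I. Introduction

The pure states of a quantum system form a curved space, and the energy spread limits how fast a state can move through it [1]. The quantum brachistochrone problem asks for the fastest motion between two states. Without noise, and with a bounded spectral width, the answer is a geodesic traversed at full speed [2]. Dür *et al.* solved the corresponding problem for entanglement, with a fixed two-qubit interaction and free local operations [3].

The problem changes under Milburn's intrinsic decoherence [4], because every change of the Hamiltonian also changes the noise. Yachi *et al.* [5] studied two XXZ spins in this model, with coupling $\mathcal J$ and noise parameter $\alpha$. They proposed $t_{\min}=1/(4\mathcal J\alpha)$ as the shortest time to reach maximal entanglement. This value is a ratio of Hilbert–Schmidt quantities along one fixed trajectory, and competing evolutions are not compared. As we show in Sec. II, the state reached at that time is not maximally entangled.

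Several related problems have been solved. Avron *et al.* optimized the schedule along a given path of Hamiltonians with dephasing, to leading order in the inverse duration [6]. Lewalle, Zhang and co-workers found the optimal finite-time schedule for Zeno dragging of one qubit, and optimized larger systems numerically [7,8]. Fernández de Bobadilla obtained exact minimal times for one qubit under unital Lindblad generators of bounded norm [9]. In arbitrary dimension, there are trajectory-independent speed limits for Lindblad dynamics [10,11], but they are not known to be attainable in general. The exact solutions of Refs. [7–9] thus rest on the Bloch ball. They do not tell us whether additional levels help, or how fast entanglement can be created.

In this work, we answer both questions. We first solve the brachistochrone problem for a prescribed fidelity under intrinsic noise, in every finite dimension [Eqs. (23) and (24)]. The same argument extends the setting of Ref. [9] to every dimension for fidelity targets. We then solve the counterpart of the problem of Ref. [3] for Milburn's full equation, with local fields of unlimited strength [Eq. (36)], and find the sharp long-time law for the concurrence [Eq. (38)]. To our knowledge, these results are new. The spiral shape of the optimal two-level trajectory is already present in Refs. [7–9].

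The paper is organized as follows. Section II describes the model. Section III relates geodesic distance to loss of coherence. Section IV solves the brachistochrone problems, and Sec. V treats the geometric phase. Section VI summarizes the results and their limits.

## II. Controlled two-spin evolution under intrinsic noise

### A. Model and spectral width

We set $\hbar=1$ and start from the XXZ Hamiltonian

$$
\mathcal H_0=\mathcal J(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)+\gamma\,\sigma_1^z\sigma_2^z+B(\sigma_1^z+\sigma_2^z),\qquad \mathcal J>0. \tag{1}
$$

Its eigenvalues are $\gamma\pm2B$ and $-\gamma\pm2\mathcal J$. We measure the strength of a Hamiltonian by its spectral width $w(\mathcal H)=E_{\max}-E_{\min}$. For $|\gamma|+|B|\le\mathcal J$, we have $w(\mathcal H_0)=4\mathcal J$.

The sector $S=\mathrm{span}\{|{\downarrow\uparrow}\rangle,|{\uparrow\downarrow}\rangle\}$ carries the Pauli operators

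$$
X=\tfrac12(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y),\quad
Y=\tfrac12(\sigma_1^x\sigma_2^y-\sigma_1^y\sigma_2^x),\quad
Z=\tfrac12(\sigma_2^z-\sigma_1^z), \tag{2}
$$

which vanish on $S^\perp$. They represent the exchange coupling, a Dzyaloshinskii–Moriya coupling and a staggered field. The states

$$
|\theta\rangle=\cos\tfrac\theta2\,|{\downarrow\uparrow}\rangle-i\sin\tfrac\theta2\,|{\uparrow\downarrow}\rangle \tag{3}
$$

form a great circle, with Bloch vectors $(0,-\sin\theta,\cos\theta)$.

### B. Milburn dynamics and the free trajectory

Milburn's full equation [4] reads

$$
\dot{\mathcal D}=\frac1\alpha\left(e^{-i\alpha\mathcal H}\,\mathcal D\,e^{i\alpha\mathcal H}-\mathcal D\right),\qquad\alpha>0, \tag{4}
$$

and its second-order form is

$$
\dot{\mathcal D}=-i[\mathcal H,\mathcal D]-\frac\alpha2[\mathcal H,[\mathcal H,\mathcal D]]. \tag{5}
$$

Reference [5] prints the coefficient $1/(2\alpha)$, but its solution corresponds to $\alpha/2$, which we adopt. We treat each equation as a model in its own right and let $\mathcal H(t)$ be any bounded measurable function of time.

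For a state supported on $S$, the concurrence [12] is the length of the projection of the Bloch vector on the $xy$ plane. Solving Eq. (5) with $\mathcal H_0$, starting from $|{\downarrow\uparrow}\rangle$, gives [5]

$$
C_{\rm free}(t)=e^{-8\alpha\mathcal J^2t}\,|\sin4\mathcal Jt|. \tag{6}
$$

At $t=1/(4\mathcal J\alpha)$, this equals $e^{-2\mathcal J}|\sin(1/\alpha)|$, which is below one and can even vanish. We will see that no admissible control reaches $C=1$ in finite time. The brachistochrone must therefore be posed for a prescribed fidelity or concurrence.

Given a bound $\omega>0$ on the width, our results depend on the model only through a rate $\nu$ and an angle $\delta_*$:

$$
(\nu,\delta_*)=
\begin{cases}
\big(1/\alpha,\ \min(\alpha\omega,\pi)\big)&\text{for Eq. (4)},\\[2pt]
\big((1+\kappa^2)/\alpha,\ 2\arctan\kappa\big)&\text{for Eq. (5)},
\end{cases}
\qquad\kappa=\frac{\alpha\omega}2. \tag{7}
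$$

## III. Geodesic distance, entanglement, and speed under intrinsic noise

### A. Geodesic distance and entanglement

For unit vectors $\phi,\chi$ and a state $\mathcal D$, we define

$$
d(\phi,\chi)=2\arccos|\langle\phi|\chi\rangle|,\qquad q_{\mathcal D}(\phi)=2\langle\phi|\mathcal D|\phi\rangle-1. \tag{8}
$$

Thus $d$ is twice the Fubini–Study distance, and $q$ is a rescaled fidelity. Under unitary motion, the speed in the metric $d$ is $2\Delta E\le w(\mathcal H)$ [1].

For two spins, we write the concurrence of $\phi$ as $\sin\theta(\phi)$, with $0\le\theta(\phi)\le\pi/2$. The largest Schmidt coefficient is then $\cos[\theta(\phi)/2]$, so $\theta(\phi)$ is the distance from $\phi$ to the set of product states. Consequently,

$$
|\theta(\phi)-\theta(\chi)|\le d(\phi,\chi). \tag{9}
$$

The singlet fraction $\mathcal F(\mathcal D)$ is the largest fidelity of $\mathcal D$ with a maximally entangled state. For every two-qubit state, it is related to the concurrence by [13]

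$$
2\mathcal F-1\le C\le\mathcal F. \tag{10}
$$

### B. Fidelity with a moving target

Let $\dot{\mathcal D}=\mathcal L_t(\mathcal D)$ be any unital Lindblad equation in finite dimension, with bounded measurable coefficients. Equations (4) and (5) are of this kind. For a unit vector $\phi$, put $P=|\phi\rangle\langle\phi|$ and $Q=1-P$, and split the action of the adjoint generator into blocks:

$$
\mathcal L_t^\dagger(P)=-\frac a2P+|u\rangle\langle\phi|+|\phi\rangle\langle u|+W,\qquad u\perp\phi,\quad W=QWQ. \tag{11}
$$

The Lindblad form gives $W\ge0$. Unitality gives $\operatorname{Tr}\mathcal L_t^\dagger(P)=0$, that is, $\operatorname{Tr}W=a/2$. Hence $W\le(a/2)Q$. We also put $b=2\|u\|$.

We now move the target backward in time according to $\dot\phi_t=-u$, where $u$ is evaluated at $(t,\phi_t)$ and $\phi_T=\phi$. This is the drift of Diósi's orthogonal-jump representation [14], applied to the adjoint equation. The vector field is smooth in $\phi_t$ and tangent to the unit sphere, so the solution exists on $[0,T]$.

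With this choice, the terms containing $u$ cancel in the derivative of $F=\langle\phi_t|\mathcal D(t)|\phi_t\rangle$:

$$
\dot F=-\frac a2F+\operatorname{Tr}(\mathcal DW)\le-\frac a2F+\frac a2(1-F). \tag{12}
$$

This says $\dot q\le-aq$. Since the target moves with speed $b$, we obtain

$$
q_{\mathcal D(T)}(\phi)\le e^{-\int_0^Ta\,dt}\,q_{\mathcal D(0)}(\phi_0),\qquad d(\phi_0,\phi)\le\int_0^Tb\,dt. \tag{13}
$$

Whatever the dimension, the fidelity is therefore controlled by two scalars, the decay rate $a$ and the speed $b$.

### C. Speed versus intrinsic noise

We next show that, whenever $w(\mathcal H)\le\omega$, both Milburn equations satisfy

$$
a=\nu(1-\cos\delta),\qquad b\le\nu\sin\delta\qquad\text{for some }\delta\in[0,\delta_*]. \tag{14}
$$

For Eq. (4), we have $\mathcal L^\dagger(P)=\nu(|\chi\rangle\langle\chi|-P)$ with $\chi=e^{i\alpha\mathcal H}\phi$. The angle $\delta=d(\phi,\chi)$ is at most $\delta_*$. Reading off the blocks gives $a=2\nu\sin^2(\delta/2)$ and $\|u\|=\nu\sin(\delta/2)\cos(\delta/2)$, which is Eq. (14).

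For Eq. (5), we shift $\mathcal H$ so that its mean in $\phi$ vanishes, and put $m_k=\langle\phi|\mathcal H^k|\phi\rangle$. Then $u=i\mathcal H\phi-\frac\alpha2(\mathcal H^2-m_2)\phi$. The overlap of these two terms is imaginary, so

$$
a=2\alpha m_2,\qquad b^2=4m_2+\alpha^2(m_4-m_2^2). \tag{15}
$$

Let $E$ and $E'$ be independent outcomes of an energy measurement in $\phi$. Since $|E-E'|\le\omega$,

$$
2m_4+6m_2^2=\mathbb E(E-E')^4\le\omega^2\,\mathbb E(E-E')^2=2\omega^2m_2. \tag{16}
$$

With $s=4m_2/\omega^2\in[0,1]$, Eqs. (15) and (16) give $a=\kappa\omega s$ and $b^2\le\omega^2s[1+\kappa^2(1-s)]$. We define $\delta\in[0,\delta_*]$ by $\sin^2(\delta/2)=\kappa^2s/(1+\kappa^2)$. The two right-hand sides then equal $\nu(1-\cos\delta)$ and $\nu^2\sin^2\delta$, which proves Eq. (14).

Finally, we define $\bar\delta\in[0,\delta_*]$ by $\cos\bar\delta=T^{-1}\int_0^T\cos\delta\,dt$. The time average of $e^{i\delta}$ lies in the unit disk, so $\int_0^T\sin\delta\,dt\le T\sin\bar\delta$. Equation (13) therefore yields

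$$
q_{\mathcal D(T)}(\phi)\le\max_{0\le\delta\le\delta_*}\Big[e^{-\nu T(1-\cos\delta)}\max_{d(\chi,\phi)\le\nu T\sin\delta}q_{\mathcal D(0)}(\chi)\Big]. \tag{17}
$$

This speed limit holds for every initial state, pure or mixed, and makes no reference to the trajectory.

## IV. Quantum brachistochrone under intrinsic noise

### A. Maximal fidelity and minimal time

Let the initial state $\psi$ be pure, and let $\Theta=d(\psi,\phi)\in(0,\pi]$ and $T>0$. We write $[x]_+=\max(x,0)$. By the triangle inequality, the bracket in Eq. (17) is at most

$$
f(\delta)=e^{-\nu T(1-\cos\delta)}\cos\big([\Theta-\nu T\sin\delta]_+\big). \tag{18}
$$

Its derivative is $f'(\delta)=\nu Te^{-\nu T(1-\cos\delta)}\sin([\Theta-\nu T\sin\delta]_+-\delta)$. Let $\delta_K$ be the smallest positive root of the Kepler equation

$$
\delta+\nu T\sin\delta=\Theta. \tag{19}
$$

The left side is concave on $[0,\pi]$ and runs from $0$ to $\pi$. It is therefore below $\Theta$ before $\delta_K$ and at least $\Theta$ afterward. Hence $f$ increases on $[0,\delta_K]$ and decreases on $[\delta_K,\pi]$. Its maximum on $[0,\delta_*]$ is

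$$
G_\Theta(T)=e^{-\nu T(1-\cos\delta_T)}\cos(\Theta-\nu T\sin\delta_T),\qquad\delta_T=\min(\delta_*,\delta_K). \tag{20}
$$

To attain this value, we take $\mathcal H=\frac12\mathbf h\cdot\boldsymbol\sigma$ on the span of $\psi$ and $\phi$, and zero on its complement. Let the Bloch vector be $\mathbf r=r\mathbf n$. Let $\boldsymbol\tau\perp\mathbf n$ be the desired unit direction of motion, and put $\mathbf m=\mathbf n\times\boldsymbol\tau$. For $0\le\delta\le\delta_*$, we choose

$$
\mathbf h=
\begin{cases}
(\delta/\alpha)\,\mathbf m&\text{for Eq. (4)},\\[2pt]
\Omega\,\mathbf m+\sqrt{\omega^2-\Omega^2}\,\big(\cos\frac\delta2\,\mathbf n+\sin\frac\delta2\,\boldsymbol\tau\big)&\text{for Eq. (5)},
\end{cases}
\qquad\Omega=\frac2\alpha\tan\frac\delta2. \tag{21}
$$

In both cases, $w(\mathcal H)=|\mathbf h|\le\omega$. For Eq. (4), the unitary $e^{-i\alpha\mathcal H}$ rotates $\mathbf n$ into $\cos\delta\,\mathbf n+\sin\delta\,\boldsymbol\tau$. For Eq. (5), the Bloch equation $\dot{\mathbf r}=\mathbf h\times\mathbf r+\frac\alpha2\mathbf h\times(\mathbf h\times\mathbf r)$ reads

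$$
\dot{\mathbf r}/r=-\tfrac\alpha2(h_m^2+h_\tau^2)\,\mathbf n+\big(h_m+\tfrac\alpha2h_nh_\tau\big)\boldsymbol\tau+\big(\tfrac\alpha2h_mh_n-h_\tau\big)\mathbf m .
$$

Substituting Eq. (21), we find for both equations

$$
\dot r=-\nu(1-\cos\delta)\,r,\qquad\dot{\mathbf n}=\nu\sin\delta\;\boldsymbol\tau. \tag{22}
$$

Thus $\mathbf n$ can follow any prescribed smooth curve at speed $\nu\sin\delta$, with a field that is a known function of time. Following the great circle from $\psi$ toward $\phi$ with $\delta=\delta_T$ gives $q=G_\Theta(T)$.

We have therefore established our first main result. *In every finite dimension, and for both Eqs. (4) and (5), the largest fidelity reachable at time $T$ with $w(\mathcal H(t))\le\omega$ is*

$$
\boxed{F_{\max}(T)=\tfrac12\big[1+G_\Theta(T)\big].} \tag{23}
$$

To invert this relation, put $\xi=\Theta-\nu T\sin\delta_T$, so that $0<\delta_T\le\xi\le\pi$. On each branch, $\delta_T$ is either constant or a stationary point of $f$. Hence

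$$
\frac{dG_\Theta}{dT}=\nu e^{-\nu T(1-\cos\delta_T)}\big[\cos(\xi-\delta_T)-\cos\xi\big]>0 .
$$

So $G_\Theta$ increases from $\cos\Theta$ toward $1$, which it never reaches. The minimal time for a fidelity $F\in(\cos^2\frac\Theta2,1)$ is the unique root of $G_\Theta(T)=2F-1$. On the branch $\delta_T=\delta_K$, which contains all sufficiently high fidelities, it has the parametric form

$$
\boxed{T_{\min}=\frac{\Theta-\delta}{\nu\sin\delta},\qquad 2F-1=e^{-(\Theta-\delta)\tan(\delta/2)}\cos\delta,} \tag{24}
$$

with $0<\delta<\min(\delta_*,\Theta)$. At long times, $1-F_{\max}=\Theta^2/(4\nu T)+O(T^{-2})$.

The branch (24) has the same form as the optimal Zeno-dragging fidelity of one qubit (Ref. [7] and Eq. (72) of Ref. [8]). The $1/T$ decay is the one found adiabatically in Ref. [6]. Equation (23) shows that this form is exact under intrinsic noise, with the constants (7), and that no use of further levels improves it.

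### B. Extension to general unital dynamics

The same reasoning applies to the constraint of Ref. [9]. Consider unital Lindblad generators with a traceless Hamiltonian and traceless jump operators $A_j$. The constraint is a bound on a positively weighted sum of $h=\operatorname{Tr}|\mathcal H|$ and $k=\sum_j\operatorname{Tr}A_j^\dagger A_j$.

Put $c_j=\langle\phi|A_j|\phi\rangle$, $v_j=QA_j\phi$, $v_j'=QA_j^\dagger\phi$ and $N_j=QA_jQ$. The blocks of Eq. (11) give

$$
\sum_j\|v_j\|^2=\sum_j\|v_j'\|^2=\frac a2,\qquad u=iQ\mathcal H\phi+\frac12\sum_j\big(c_jv_j'-N_j^\dagger v_j\big).
$$

Since $\sum_j(|c_j|^2+\operatorname{Tr}N_j^\dagger N_j)=k-a$, the Cauchy–Schwarz inequality yields

$$
b\le h+\sqrt{a(k-a)}. \tag{25}
$$

A qubit realizes every such pair $(a,b)$ at no greater cost. Take the Hamiltonian $\frac{h'}2\mathbf m\cdot\boldsymbol\sigma$ and the jump operator $\sqrt{k'/2}\,(\cos\frac\delta2\,\mathbf n+\sin\frac\delta2\,\boldsymbol\tau)\cdot\boldsymbol\sigma$, with $0\le h'\le h$, $a\le k'\le k$ and $k'\sin^2\frac\delta2=a$. The decay rate is then $a$ and the speed is $h'+\sqrt{a(k'-a)}$.

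Reducing the speed if needed to avoid overshooting, the qubit reaches $q=e^{-\int a}\cos([\Theta-\int b]_+)$. By Eq. (13), this is at least the value reached by the original protocol. Conversely, a qubit protocol embeds in any dimension at the same cost. *Under the constraint of Ref. [9], the maximal transfer fidelity between two pure states is therefore the same in every finite dimension as for one qubit.*

### C. Optimal evolution of the XXZ spins

Let two spins start in a pure state with $\theta(\psi)=\theta_{\rm in}<\pi/2$. By Eq. (9), every maximally entangled state is at distance at least $\pi/2-\theta_{\rm in}$, with equality in the Schmidt plane of $\psi$. Since $G_\Theta$ is nonincreasing in $\Theta$, Eq. (23) gives

$$
\mathcal F_{\max}(T)=\tfrac12\big[1+G_{\pi/2-\theta_{\rm in}}(T)\big] \tag{26}
$$

over all two-spin Hamiltonians of width at most $\omega$. For $\psi=|{\downarrow\uparrow}\rangle$ and Eq. (5), the optimal Hamiltonian (21) becomes

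$$
\mathcal H_{\rm op}(t)=\frac\Omega2X+\frac12\sqrt{\omega^2-\Omega^2}\,\big(Z\cos\beta-Y\sin\beta\big),\qquad\beta=\nu t\sin\delta_T+\frac{\delta_T}2, \tag{27}
$$

with $\Omega$ evaluated at $\delta_T$. It combines a constant exchange coupling $\Omega/4$ with a harmonic staggered field and a harmonic Dzyaloshinskii–Moriya term.

If the Hamiltonian conserves the magnetization, the state stays in $S$, where $C=2\mathcal F-1$. The largest concurrence in this class is thus exactly $G_{\pi/2}(T)$, and Eq. (27) attains it.

We can now compare with the free evolution by setting $\omega=4\mathcal J$. For $\delta_T=\delta_*$, we have $\Omega=\nu\sin\delta_*=\omega$, and Eq. (27) generates the free trajectory. For $\delta_T<\delta_*$, we have $C_{\rm free}(T)\le f(\delta_*)<G_{\pi/2}(T)$. Hence *the free XXZ evolution attains Eq. (26) at a time $T>0$ if and only if*

$$
4\mathcal JT\le\frac\pi2-2\arctan(2\alpha\mathcal J). \tag{28}
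$$

The free concurrence peaks at $4\mathcal Jt=\pi/2-\arctan(2\alpha\mathcal J)$, so the free evolution stops being optimal before its own maximum. Its concurrence stays bounded away from one, whereas the optimal concurrence tends to one at every noise rate.

### D. Entanglement generation with arbitrary local fields

Local fields are usually much easier to produce than interactions. We therefore consider the full equation (4) with

$$
\mathcal H(t)=V(t)+\mathcal H_{\rm loc}(t),\qquad w(V(t))\le\omega, \tag{29}
$$

where $\mathcal H_{\rm loc}$ is a sum of one-spin terms of any strength. We also allow any finite number of instantaneous, noise-free local unitaries.

The total width is now unrestricted, so Eq. (14) no longer applies. Only a constraint on entanglement survives. The vector $e^{-it'\mathcal H_{\rm loc}}e^{it'\mathcal H}\phi$ is driven in $t'$ by a unitary conjugate of $V$, so it moves with speed at most $\omega$. Local unitaries preserve $\theta$, and Eq. (9) gives

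$$
\theta(\chi)\ge\theta(\phi)-\delta_*,\qquad\chi=e^{i\alpha\mathcal H}\phi. \tag{30}
$$

To use this constraint, we fix $T$ and put $\Theta=\pi/2-\theta_{\rm in}$. As before, $\xi=\Theta-\nu T\sin\delta_T$, and now $0<\xi<\pi/2$. Equations (19) and (20) imply $\delta_T=\min(\delta_*,\xi)$. We introduce the local-unitary invariant

$$
M(\mathcal D)=\max_\phi\ q_{\mathcal D}(\phi)\,e^{\mu\theta(\phi)},\qquad\mu=\tan\xi, \tag{31}
$$

and the constant $M_0=\max_{0\le x\le\pi}e^{\mu x}\cos x=e^{\mu\xi}\cos\xi>1$. By Eq. (9), the initial state has $M\le M_0e^{\mu\theta_{\rm in}}$. We now bound the growth of $M$.

#### 1. Structure of the maximizing state

Suppose that $M(\mathcal D)\ge M_0$. Let $\phi$ be a maximizer, and write $\theta=\theta(\phi)$ and $q=q_{\mathcal D}(\phi)=2F-1$. Since $M_0>1$, both $q$ and $\theta$ are positive. In suitable local bases, $\phi=\varphi_\theta$, where

$$
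\varphi_\theta=\cos\tfrac\theta2|{\uparrow\uparrow}\rangle+\sin\tfrac\theta2|{\downarrow\downarrow}\rangle,\qquad e=\sin\tfrac\theta2|{\uparrow\uparrow}\rangle-\cos\tfrac\theta2|{\downarrow\downarrow}\rangle .
$$

We claim that the bases can be chosen so that

$$
\mathcal D\phi=F\phi+\frac p2\,e,\qquad0\le p\le\mu q,\qquad\text{with }p=\mu q\text{ if }\theta<\frac\pi2. \tag{32}
$$

For $\theta<\pi/2$, the largest Schmidt coefficient is simple, so it is smooth near $\phi$. A variation $v\perp\phi$ changes it by $\operatorname{Re}\langle{\uparrow\uparrow}|v\rangle=\sin\frac\theta2\operatorname{Re}\langle e|v\rangle$. Thus $d\theta=-2\operatorname{Re}\langle e|v\rangle$, while $dq=4\operatorname{Re}\langle Q\mathcal D\phi|v\rangle$. The stationarity condition $dq+\mu q\,d\theta=0$ gives Eq. (32).

For $\theta=\pi/2$, we write $Q\mathcal D\phi=(A\otimes1)\phi$ with $A$ traceless. Local rotations preserve $\theta$, so $q_{\mathcal D}$ is stationary along them. This forces $A$ to be Hermitian. A change of bases $U\otimes U^*$ fixes $\phi$ and brings $A$ to $\frac p2\sigma^z$ with $p\ge0$. Along $\varphi_{\theta-\varepsilon}=\cos\frac\varepsilon2\,\phi+\sin\frac\varepsilon2\,e$, we have $dq/d\varepsilon=p$ at $\varepsilon=0$. Maximality then requires $p\le\mu q$.

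#### 2. Reduction to the Schmidt plane

By the Cauchy–Schwarz inequality, $R=\mathcal D-\mathcal DP\mathcal D/F$ is positive. It annihilates $\phi$, and its trace $\lambda$ satisfies $\lambda\le1-F<1/2$. Hence $R\le\lambda Q$. If $\Pi$ projects on the span of $\phi$ and $e$, this means

$$
\mathcal D\le\tilde{\mathcal D}+\lambda(1-\Pi),\qquad\tilde{\mathcal D}=\mathcal DP\mathcal D/F+\lambda|e\rangle\langle e|. \tag{33}
$$

By Eq. (32), $\tilde{\mathcal D}$ is a normalized state on this plane. Its Bloch vector has length $r=\sqrt{q^2+p^2}\le1$ and points toward $\varphi_{\theta_0}$, where $\theta_0=\theta-\xi'$ and $\xi'=\arctan(p/q)\le\xi$.

Moreover, $\theta_0\ge0$. This is clear for $\theta=\pi/2$. Otherwise $\xi'=\xi$, so $M(\mathcal D)=re^{\mu\theta_0}M_0$, and the claim follows from $M(\mathcal D)\ge M_0$.

For $c\in[0,1]$, we define $K(c)=r\cos([\arcsin c-\theta_0]_+)$. This function equals $r$ up to $c=\sin\theta_0$, and $r(\sqrt{1-c^2}\cos\theta_0+c\sin\theta_0)$ afterward. It is nonnegative, nonincreasing and concave.

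Any unit vector can be written as $\chi=\sqrt{1-y}\,\chi_\parallel+\sqrt y\,\chi_\perp$, with unit vectors $\chi_\parallel$ in the plane and $\chi_\perp$ orthogonal to it. Let $c_\parallel$ be the concurrence of $\chi_\parallel$. Equation (9) gives $q_{\tilde{\mathcal D}}(\chi_\parallel)=r\cos d(\chi_\parallel,\varphi_{\theta_0})\le K(c_\parallel)$. In addition,

$$
\sin\theta(\chi)=2|\chi_{\uparrow\uparrow}\chi_{\downarrow\downarrow}-\chi_{\uparrow\downarrow}\chi_{\downarrow\uparrow}|\le(1-y)c_\parallel+y .
$$

Using Eq. (33), then $2\lambda-1<0\le K(1)$, and then the concavity and monotonicity of $K$, we obtain

$$
\begin{aligned}
q_{\mathcal D}(\chi)&\le(1-y)K(c_\parallel)+y(2\lambda-1)\\
&\le(1-y)K(c_\parallel)+yK(1)\le K\big(\sin\theta(\chi)\big).
\end{aligned} \tag{34}
$$

#### 3. Growth rate and optimal protocol

Let $\chi$ satisfy Eq. (30), and put $\delta'=\min(\delta_*,\xi')\le\delta_T$. Equation (34) gives

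$$
q_{\mathcal D}(\chi)\le r\cos(\xi'-\delta')=q\cos\delta'+p\sin\delta'\le q\,(\cos\delta_T+\mu\sin\delta_T). \tag{35}
$$

The last step uses $p\le\mu q$ and the fact that $\cos\delta+\mu\sin\delta$ increases on $[0,\xi]$.

The function $M(\mathcal D(t))$ is Lipschitz, because $\|\dot{\mathcal D}\|_1\le2\nu$ and the instantaneous local unitaries leave it unchanged. If $\phi$ is a maximizer at time $t$, the function $t'\mapsto q_{\mathcal D(t')}(\phi)e^{\mu\theta(\phi)}$ touches $M(\mathcal D(t'))$ from below at $t'=t$. Their derivatives therefore agree for almost every $t$. Whenever $M\ge M_0$, Eqs. (4) and (35) then give

$$
\dot M=\nu e^{\mu\theta}\big[q_{\mathcal D}(\chi)-q\big]\le\Lambda M,\qquad\Lambda=\nu(\cos\delta_T+\mu\sin\delta_T-1)\ge0 .
$$

We integrate from the last time at which $M\le M_0$, or from zero if there is none. This gives $M(\mathcal D(T))\le M_0e^{\mu\theta_{\rm in}+\Lambda T}$. Since $\xi-\Theta+\nu T\sin\delta_T=0$, we conclude that

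$$
2\mathcal F-1\le e^{-\mu\pi/2}M(\mathcal D(T))\le e^{-\nu T(1-\cos\delta_T)}\cos\xi=G_\Theta(T).
$$

The bound is attained with any given spin-spin interaction $V$ of width $\omega$, provided its strength can be turned down. Local rotations bring $V$ to the form $J_1\sigma_1^x\sigma_2^x+J_2\sigma_1^y\sigma_2^y+J_3\sigma_1^z\sigma_2^z$, with $J_1\ge J_2\ge|J_3|$ [3]. Its width is $\omega=2(J_1+J_2)$, and it acts on $S$ as $\frac\omega2X-J_3$. We rotate $\psi$ locally to $|\theta_{\rm in}\rangle$ and apply $gV$ with $g=\delta_T/(\alpha\omega)\le1$. This realizes Eq. (21).

We thus reach our second main result. *Under Eq. (4), with an interaction of width at most $\omega$, local fields of any strength, and noise-free local unitaries, the largest singlet fraction is*

$$
\boxed{\mathcal F_{\max}(T)=\tfrac12\big[1+G_{\pi/2-\theta_{\rm in}}(T)\big].} \tag{36}
$$

For the XXZ interaction, $\omega=2\mathcal J+2\max(\mathcal J,|\gamma|)$. After the initial rotation, no local control, including dynamical decoupling, does better than a constant and suitably weakened coupling. As $\alpha\to0$, we recover the noise-free law $\sin(\theta_{\rm in}+\omega T)$ of Ref. [3] for $\omega T\le\Theta$.

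### E. Minimal time versus concurrence

We now start from $|{\downarrow\uparrow}\rangle$ and maximize the concurrence, over the controls of either Sec. IV A or Sec. IV D. Equations (10), (26) and (36) give, at all times,

$$
G_{\pi/2}(T)\le C_{\max}(T)\le\tfrac12\big[1+G_{\pi/2}(T)\big]. \tag{37}
$$

We show that the upper bound is asymptotically sharp, using two quarter turns along the circle (3). A quarter turn of duration $T_j$ uses $\delta=\arcsin[\pi/(2\nu T_j)]$, which is admissible for large $T_j$. By Eq. (22), it contracts the Bloch vector by

$$
r_j=\exp\Big(\sqrt{\nu^2T_j^2-\pi^2/4}-\nu T_j\Big)=1-\frac{\pi^2}{8\nu T_j}+O(T_j^{-2}).
$$

The first turn produces a mixture of the maximally entangled states $|{\pm\pi/2}\rangle$, with weights $(1\pm r_1)/2$.

Next, we apply a local unitary $U$ that fixes $|{-\pi/2}\rangle$ and sends $|\pi/2\rangle$ to $|\Phi\rangle=(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2$, up to phases. To build $U$, we first use a phase gate on one spin to turn the two states into the singlet and the triplet of $S$. A common rotation of both spins fixes the singlet and sends this triplet to an equal superposition of $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$, with any desired relative phase. We then undo the phase gate. In the setting of Sec. IV A, we conjugate the subsequent Hamiltonian by $U$ instead, which gives the same concurrence.

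The state $|\Phi\rangle$ is an eigenvector of the driving Hamiltonian, so it is stationary. The second turn carries the minority component from $|{-\pi/2}\rangle$ to $|{\downarrow\uparrow}\rangle$. The final state is

$$
\frac{1+r_1}2|\Phi\rangle\langle\Phi|+\frac{1-r_1}2\Big[\frac{1+r_2}2|{\downarrow\uparrow}\rangle\langle{\downarrow\uparrow}|+\frac{1-r_2}2|{\uparrow\downarrow}\rangle\langle{\uparrow\downarrow}|\Big].
$$

For a state whose only coherence is $\mathcal D_{14}$, the concurrence is $2[\,|\mathcal D_{14}|-\sqrt{\mathcal D_{22}\mathcal D_{33}}\,]_+$ [15]. Hence $1-C=\frac12(1-r_1)\big(1+\sqrt{1-r_2^2}\big)$. Choosing $\nu T_2=(\nu T)^{2/3}$ and $T_1=T-T_2$, and comparing with Eq. (37), we find

$$
\boxed{1-C_{\max}(T)=\frac{\pi^2}{16\,\nu T}\Big[1+O\big((\nu T)^{-1/3}\big)\Big].} \tag{38}
$$

For Eq. (5) with $\omega=4\mathcal J$, the minimal time to reach a concurrence $C\to1$ is therefore

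$$
T_{\min}\sim\frac{\pi^2\alpha}{16\,(1+4\alpha^2\mathcal J^2)\,(1-C)}. \tag{39}
$$

Magnetization-conserving controls give $1-G_{\pi/2}(T)\sim\pi^2/(8\nu T)$, so they need twice as long. The gain comes from converting the error into a product state, which lowers the concurrence half as much as an orthogonal Bell state does.

## V. Geometric phase versus intrinsic noise and evolution time

We finally consider evolutions within $S$ that start from a pure state and satisfy $w(\mathcal H(t))\le\omega$. In the kinematic phase of Tong *et al.* [16], each eigenvector of $\mathcal D$ is weighted by the square root of the product of its initial and final eigenvalues. Only the dominant eigenvector therefore contributes. On the free trajectory of Eq. (5), this eigenvector is $|\theta=4\mathcal Jt\rangle$ for every $\alpha$. The phase is then $\arg\cos2\mathcal Jt$ and, in contrast to Ref. [5], does not depend on the noise.

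The noise does limit how fast a phase can be accumulated. Suppose that the dominant eigenvector describes a closed loop of length $L$ and phase $\Phi_g\in(-\pi,\pi]$, with $\Phi_g\ne0$. Let the final Bloch length be $e^{-\ell}$.

The generator $\mathcal L$ equals $\mathcal L^\dagger$ with $\mathcal H$ replaced by $-\mathcal H$. Equations (11) and (14) therefore apply to $\mathcal L(P)$, where $P$ projects on the dominant eigenvector. Since $\dot{\mathcal D}=r\mathcal L(P)$, they give $\dot r=-ar$ and $|\dot{\mathbf n}|=b$, with $a^2+b^2\le2\nu a$. By the Cauchy–Schwarz inequality,

$$
\ell^2+L^2\le T\int_0^T(a^2+b^2)\,dt\le2\nu T\ell .
$$

A relation of the same form governs purely dissipative qubit motion in Ref. [9].

In the metric $d$, the isoholonomic inequality [17] states that $L\ge L_g=2\sqrt{|\Phi_g|(2\pi-|\Phi_g|)}$. Equality holds for a circle enclosing the solid angle $2|\Phi_g|$. Driving along this circle with Eq. (21) and $\tan(\delta/2)=\ell/L_g$ saturates both inequalities. Thus, for $0<\ell\le L_g\tan(\delta_*/2)$,

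$$
T_{\min}(\Phi_g,\ell)=\frac{\ell^2+4|\Phi_g|(2\pi-|\Phi_g|)}{2\nu\ell}. \tag{40}
$$

Every geometric phase remains accessible under intrinsic noise, but the time required diverges as the tolerated loss of purity goes to zero.

## VI. Summary

We solved the quantum brachistochrone problem for a prescribed fidelity under intrinsic decoherence. A moving target reduces the problem, in any finite dimension, to a trade-off between one decay rate and one speed. This gave the exact maximal fidelity, the minimal time and an optimal Hamiltonian for both forms of Milburn's equation. It also showed that additional levels do not improve state transfer under norm-bounded unital generators.

For two XXZ spins, we found the exact time at which the free evolution stops being optimal. For the full equation, we determined the largest singlet fraction under unlimited local control. We also obtained the sharp long-time law for the concurrence and the minimal time for a geometric phase.

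Three questions remain open. The result with unlimited local fields is proved for Eq. (4), and not for Eq. (5). Without conservation of magnetization, the finite-time concurrence is located only within the interval (37). Finally, we have not considered measurement feedback or discarded ancillas.
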